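# Immaculate divisors on toric varieties: vanishing beyond fibrations, a converse, and the Borisov–Wang conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perling obtained families of divisors without cohomology on a complete toric variety from non-big faces of the nef cone, and proved a converse for surfaces. We replace his global hypothesis by a weaker local one. The resulting families disprove a conjecture of Borisov and Wang, for smooth projective varieties of every dimension at least three. We also prove a converse valid for all complete toric varieties: all but finitely many divisor classes without cohomology have no cohomology on the general fibre of an almost holomorphic toric fibration. Finally, we show that these classes need not form a finite union of cosets.

## 1. Introduction

Let $X$ be a complete toric variety of dimension $d\ge1$ over an algebraically closed field $k$. Let $\Sigma$ be its fan in $N_{\mathbb R}$, let $M=N^*$, and let $v_\rho$ and $D_\rho$ be the primitive ray generators and invariant prime divisors. *Divisor* means invariant Weil divisor. Put $h(D)=\sum_i h^i(X,\mathcal O(D))$. A divisor $D$ is **immaculate** if $h(D)=0$. We call a Cartier divisor $E$ **thin** if $h(nE)=o(n^d)$ as $n\to+\infty$.

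A function $\psi:N_{\mathbb R}\to\mathbb R$ is *$\Sigma$-linear* if it equals a linear form $u_\sigma$, called a *piece*, on each maximal cone $\sigma$. It is **degenerate** if all pieces agree on some vector $w\ne0$, that is, if $\dim\operatorname{conv}\{u_\sigma\}<d$. A $\mathbb Q$-Cartier divisor $E=\sum e_\rho D_\rho$ corresponds to the function $\psi_E$ with $\psi_E(v_\rho)=e_\rho$. If $E$ or $-E$ is nef and not big, then $\psi_E$ is degenerate.

For a real divisor $G$ and $a\in M_{\mathbb R}$, write $G+a=G+\sum\langle a,v_\rho\rangle D_\rho$. Let $I(G)$ be the set of rays with negative coefficient in $G$.

We recall Perling's arithmetic cores. A *circuit* is a nonzero relation $\sum\alpha_\rho v_\rho=0$ of minimal support. It defines a linear form $\alpha(E)=\sum\alpha_\rho e_\rho$ on divisor classes. Put
$$\mathcal F_\alpha=\{D\in \operatorname{Cl}(X): I(D+m)\cap\operatorname{supp}\alpha\ne\{\rho:\alpha_\rho>0\}\text{ for all }m\in M\}.$$
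The **arithmetic core** $\mathfrak A_S$ of a set $S$ of classes is the intersection of the $\mathcal F_\alpha$ over all circuits with $\alpha\ge0$ on $S$. We write $\mathfrak A_E$ when $S=\{E\}$.

### Previously known results

* Perling's principal theorem [P] says that if $F$ is a nonzero face of the nef cone containing no big class, then every class in $\mathfrak A_{-F}$ is immaculate, and this set is infinite if nonempty. For surfaces he proved a converse: up to finitely many classes, these cores and the core of the nef cone contain all classes without higher cohomology.
* Altmann, Buczyński, Kastner and Winz [ABKW] obtained linear families of immaculate classes from contractions. They described the immaculate locus of smooth projective toric varieties of Picard rank two, and of sufficiently general ones with Picard rank three or a splitting fan.
* For smooth proper toric Deligne–Mumford stacks, Borisov and Wang [BW] proved that a nonlinear degenerate $\Sigma$-linear function yields infinitely many immaculate line bundles. The converse holds in dimension two [W], and in dimension three if there is at most one pair of opposite rays [BW]. The **Borisov–Wang conjecture** [BW, §5] asserts the converse in general.
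* In the same setting, Borisov and Duncan [BD] determined the accumulation points at infinity of the immaculate locus. In our terms, the locus is infinite exactly when a non-torsion thin class exists. Their final remark records that the Borisov–Wang conjecture is open even for toric threefolds.

### New results

Fix $b\in M_{\mathbb Q}$ vanishing on no ray, and put
$$\Theta=-\sum_{\langle b,v_\rho\rangle<0}D_\rho .$$

**Theorem A (vanishing).** *Let $E=\sum e_\rho D_\rho$ be a non-principal Cartier divisor such that $E|_{D_\rho}$ is thin whenever $e_\rho\ne0$. Then $E$ is thin, and every class in $\mathfrak A_E$ is immaculate. Moreover $\mathfrak A_E$ is infinite: it contains $\Theta+nE$ for all $n\ge1$.*

*The hypothesis holds in particular under the following local condition:*

**(L)** *for each $\rho$ with $e_\rho\neq0$ there is $w_\rho\notin\mathbb Rv_\rho$ on which the pieces $u_\sigma$ of $\psi_E$ with $\sigma\supset\rho$ agree.*

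The hypotheses of Perling and of Borisov–Wang amount to using one vector $w$ for all $\rho$, and Theorem A implies Perling's theorem (Remark 3.1). Allowing $w_\rho$ to vary gives strictly more.

**Theorem B.** *For every $d\ge3$ there is a smooth projective toric $d$-fold with infinitely many immaculate line bundles on whose fan every degenerate function is linear. Thus the Borisov–Wang conjecture is false. There is also a simplicial projective counterexample of dimension three with exactly two pairs of opposite rays, so the hypothesis of the three-dimensional theorem of [BW] is sharp.*

To state a converse that does hold, let $V\subset N_{\mathbb R}$ be a subspace which is a union of cones. These cones define a complete toric variety $X_V$, and $X_V\times(k^*)^{d-\dim V}$ is open in $X$. So $X_V$ is the general fibre of an almost holomorphic toric fibration. The restriction $D|_V$ of $D$ to $X_V$ is obtained by keeping the coefficients of the rays in $V$.

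A *small modification* $X'\to X$ is given by a subdivision of $\Sigma$ without new rays, possibly the trivial one. A **fibre of $X$** is a variety $X'_V$, where $X'$ is a small modification and $0\ne V\ne N_{\mathbb R}$. There are finitely many fibres. Let $\mathcal N\subset\operatorname{Cl}(X)$ be the set of classes that are $\mathbb Q$-Cartier and nef on some small modification. If $X$ is simplicial, then $X'=X$ and $\mathcal N$ is the set of nef classes.

**Theorem C (converse).** *For every complete toric variety $X$ and every $r\ge0$ there is a finite set $A\subset\operatorname{Cl}(X)$ with the following property. Let $D$ be a class with $\sum_{i>0}h^i(D)\le r$.*

1. *If $h^0(D)=0$, then $D\in A$ or $D$ restricts to an immaculate class on a fibre of $X$.*
2. *If $h^0(D)>0$, then $D\in A+\mathcal N$.*

For $r=0$ this extends the dichotomy in Perling's surface theorem to all dimensions, although on surfaces his description is finer.

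**Corollary D.** *Let $X$ be simplicial.*

1. *There are finitely many pairs $(Y,B)$, with $Y$ equal to $X$ or a fibre of $X$ and $B$ immaculate on $Y$, such that every immaculate class on $X$ restricts to one of the $B$.*
2. *Suppose that $X$ has infinitely many immaculate classes. Then $X$ has a fibre. If the subspaces $V$ of all fibres share a nonzero vector, then there is a nonlinear degenerate $\Sigma$-linear function.*

Part 2 extends the three-dimensional theorem of [BW] to all dimensions. Indeed, if a hyperplane $\ker\ell$ is a union of cones, then $|\ell|$ is degenerate. If there is no such hyperplane and $d=3$, the fibres correspond to the pairs of opposite rays.

The families constructed in [BW] and [BD] are full lines in the class group. This is not a general feature.

**Theorem E.** *There is a smooth projective toric threefold with divisors $D,E$ such that, for $n\in\mathbb Z$, the divisor $D+nE$ is immaculate if and only if $n\ge1$. In particular, its immaculate locus is not a finite union of cosets of subgroups.*

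## 2. Standard facts

Topological cohomology has coefficients in $k$. For a real divisor $G$, let $Z(G)$ be the union of the cones having no ray in $I(G)$. Put
$$\mathcal H^i(G)=H^i_{Z(G)}(N_{\mathbb R}).$$
This depends only on $I(G)$. We use the following facts.

**(F1)** For every divisor $D$ we have $H^i(X,\mathcal O(D))=\bigoplus_{m\in M}\mathcal H^i(D+m)$ [HKP, Proposition 1].

**(F2)** A Cartier divisor $E$ is thin if and only if $\mathcal H^*(E+a)=0$ whenever $E+a$ has no zero coefficient. This follows from $\lim h^i(nE)/n^d=\int_{M_{\mathbb R}}\dim\mathcal H^i(E+a)\,da$ [HKP, §3].

**(F3)** If $G$ is $\mathbb Q$-Cartier, then $\mathcal H^i(G)\cong\widetilde H^{i-1}(\{\psi_G<0\})$ [F, §3.5]. In particular, $\mathcal H^i(G)$ is unchanged by pullback to a subdivision.

**(F4)** If $\mathcal Q$ is coherent with support of dimension $s$ and $E$ is Cartier, then $h^i(\mathcal Q(nE))=O(n^s)$. See [L, Example 1.2.33]; the non-projective case follows by Chow's lemma and dévissage.

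As observed in [BW], a degenerate Cartier divisor $E$ is thin. Indeed, let all pieces agree on $w\neq 0$. For rational $a$ outside one hyperplane, $\psi_E+a$ has constant nonzero slope in the direction $w$. Its negative locus is then contractible, and (F2) and (F3) apply.

## 3. Proof of Theorem A

Condition (L) says that $E|_{D_\rho}$ is degenerate whenever $e_\rho\neq0$. It therefore implies the hypothesis of the theorem.

**Step 1: $E$ is thin.** Write $E=E_+-E_-$ with $E_\pm$ effective and without common components. The sheaf $\mathcal O(-E_-)$ embeds in both $\mathcal O$ and $\mathcal O(E)$. The cokernels $\mathcal Q_1,\mathcal Q_2$ are supported on $\operatorname{Supp}E$, and
$$h((n+1)E)\le h(nE)+h(\mathcal Q_1(nE))+h(\mathcal Q_2(nE)).$$

Each $\mathcal Q_j$ has a finite filtration whose quotients are nonzero ideal sheaves $\mathcal J\subset\mathcal O_Y$ on subvarieties $Y\subset\operatorname{Supp}E$. If $\dim Y\le d-2$, then $h(\mathcal J(nE))=O(n^{d-2})$ by (F4). Otherwise $Y=D_\rho$ with $e_\rho\ne0$, and
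$$h(\mathcal J(nE))\le h(\mathcal O_Y(nE))+O(n^{d-2})=o(n^{d-1}).$$
Summing over $n$ gives $h(nE)=o(n^d)$.

**Step 2: the core is immaculate.** Let $D\in\mathfrak A_E$, $m\in M$ and $I=I(D+m)$. Consider the open orthant of real divisors with negative coefficients on $I$ and positive coefficients elsewhere. We claim that it meets $E+M_{\mathbb R}$.

If not, a separating hyperplane gives a nonzero relation $\alpha$ with $\alpha_\rho\ge0$ on $I$, $\alpha_\rho\le0$ off $I$, and $\alpha(E)\ge0$. Every relation is a sum of circuits whose nonzero entries have the same signs as its own. One such summand $\alpha'$ has $\alpha'(E)\ge0$, and $I\cap\operatorname{supp}\alpha'=\{\rho:\alpha'_\rho>0\}$. This contradicts $D\in\mathcal F_{\alpha'}$.

The claim and (F2) give $\mathcal H^*(D+m)=0$. By (F1), $D$ is immaculate.

**Step 3: the core is infinite.** We use the rounding idea of [BD]. For small $\varepsilon>0$, the divisor $G=nE+m+\varepsilon b$ has no integer coefficient, and $\lfloor G\rfloor=\Theta+nE+m$. Hence
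$$I(\Theta+nE+m)=I(G).\tag{1}$$
If this set meets $\operatorname{supp}\alpha$ exactly in $\{\rho:\alpha_\rho>0\}$, then $n\alpha(E)=\alpha(G)<0$. So $\Theta+nE\in\mathfrak A_E$ for $n\ge1$. These classes are distinct because $\operatorname{Pic}X$ is torsion-free. ∎

By (1) and (F2), $\Theta+E$ is immaculate for *every* thin Cartier divisor $E$. We use this in §7.

**Remark 3.1.** Suppose all pieces of $\psi_E$ agree on $w\neq 0$. After subtracting one piece, $\psi_E$ vanishes on $\mathbb Rw$, so (L) holds with $w_\rho=w$.

Now let $F$ be as in Perling's theorem and $D\in\mathfrak A_{-F}$. Choose a Cartier divisor $E\in F$ such that $\alpha(E)=0$ only for circuits vanishing on $F$. After replacing $E$ by a multiple, it agrees with a principal divisor on the support of each such circuit. Thus $D+nE\in\mathcal F_\alpha$ for these circuits. If $\alpha(E)>0$, then $\alpha(D+nE)>0$ for $n\gg0$, which also implies $D+nE\in\mathcal F_\alpha$.

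By Theorem A, $D+nE$ is immaculate for $n\gg0$. If $f$ is the contraction defined by $E$, Serre's theorems give $Rf_*\mathcal O(D)=0$. So $D$ is immaculate, which is Perling's theorem. Moreover $\mathfrak A_{-F}\supset\mathfrak A_{-E}$ is never empty.

## 4. Proof of Theorem B

### 4.1 The threefold

Use coordinates $\xi_1,\xi_2,\xi_3$ on $N=\mathbb Z^3$. The vectors
$$p=(-1,1,1),\quad p'=(0,0,1),\quad q=(2,0,-1),\quad q'=(-1,-1,-1)$$
span $\mathbb R^3$ and sum to zero. Their triples therefore generate a complete projective fan. Perform star subdivisions at the following vectors, row by row:
$$\begin{aligned}
y&=(0,1,0)=\tfrac12(3p+2q+q'), & y'&=(0,-1,0)=\tfrac12(3p'+2q'+q),\\
x&=(1,0,0)=\tfrac12(p'+q), & x'&=(-1,0,0)=\tfrac12(p+q'),\\
s&=(1,0,-1)=\tfrac13(2q+q'+y), & s'&=(0,-1,-1)=\tfrac13(2q'+q+y'),\\
t&=(0,0,-1)=\tfrac12(s+q'+y), & t'&=(1,-1,-1)=\tfrac12(s'+q+y').
\end{aligned}$$
The resulting fan $\Sigma$ is projective. The involution
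$$\iota(\xi)=(-\xi_1-\xi_3,\,-\xi_2+\xi_3,\,\xi_3)$$
exchanges primed and unprimed vectors. The twenty maximal cones are
$$xpp',\ xpq,\ ypq,\ x'yp,\ x'yq',\ ysq,\ yst,\ ytq',\ stq',\ sqq'$$
and their images under $\iota$. Each has determinant $\pm1$, so $X$ is smooth.

### 4.2 Infinitely many immaculate line bundles

Let
$$E=3D_p-3D_q-2D_s-D_t-D_{s'}-2D_{t'}.$$
The pieces of $\psi_E$ are:

* $3\xi_2$ on $xpp'$ and $x'pp'$;
* $3\xi_3$ on $xpq$, $ypq$, $x'yp$ and $xy'q$;
* $\xi_3-\xi_1$ on the ten cones containing one of $s,t,s',t'$;
* $0$ on the remaining four cones.

The pieces around $p$ vanish on $x$. The pieces around each of $q,s,t,s',t'$ vanish on $y$. So (L) holds. Theorem A with $b=(1,1,-5)$ shows that
$$nE-D_{x'}-D_{y'}-D_p-D_{p'}$$
is immaculate for every $n\ge1$.

### 4.3 Every degenerate function is linear

Suppose $\varphi$ is nonlinear and degenerate. Let $L\ne0$ be the subspace on which all its pieces agree. The locus where $\varphi$ is not locally linear is a union of walls (two-dimensional cones), and it is invariant under translation by $L$.

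If $\dim L=2$, this locus is $L$, so $L$ is a union of walls. If $\dim L=1$, it consists of at least three half-planes bounded by $L$. This is because a conewise linear function on $\mathbb R^2$ bending along at most two rays is linear or bends along a line. In this case both halves of $L$ are rays of $\Sigma$, and each of the half-planes is a union of walls.

The pairs of opposite rays are $(x,x')$, $(y,y')$, $(p',t)$ and $(p,t')$. The last two are exchanged by $\iota$. The table lists the neighbours of the relevant rays and their images modulo the ray.

| Ray | Neighbours | Coordinates | Images |
|---|---|---|---|
| $x$ | $p,p',y',q$ | $\xi_2,\xi_3$ | $(1,1),(0,1),(-1,0),(0,-1)$ |
| $x'$ | $p,p',y,q'$ | $\xi_2,\xi_3$ | $(1,1),(0,1),(1,0),(-1,-1)$ |
| $y$ | $q',t,s,q,p,x'$ | $\xi_1,\xi_3$ | $(-1,-1),(0,-1),(1,-1),(2,-1),(-1,1),(-1,0)$ |
| $y'$ | $q',s',t',q,p',x$ | $\xi_1,\xi_3$ | $(-1,-1),(0,-1),(1,-1),(2,-1),(0,1),(1,0)$ |
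| $p'$ | $x,q',p,x',y'$ | $\xi_1,\xi_2$ | $(1,0),(-1,-1),(-1,1),(-1,0),(0,-1)$ |
| $t$ | $s,q',y$ | $\xi_1,\xi_2$ | $(1,0),(-1,-1),(0,1)$ |

*Case $\dim L=1$.* The direction of each half-plane must occur at both rays of $L$. For $(x,x')$ and $(p',t)$ there are only two common directions. For $(y,y')$ there are four. However, the half-planes with directions $(0,-1)$ and $(1,-1)$ meet the relative interior of the wall $qq'$ without containing that wall, so they are not unions of walls. Three half-planes are therefore never available.

*Case $\dim L=2$.* The plane $\xi_3=0$ crosses the relative interior of the wall $pq$, so it is not $L$. Thus $L$ contains a ray with $\xi_3>0$, which by symmetry we may take to be $p'$. The only opposite directions at $p'$ are those of $x$ and $x'$, so $L$ contains the wall $x'p'$. At $x'$ this wall has direction $(0,1)$, and the opposite direction does not occur there. This is a contradiction.

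This proves the theorem for $d=3$. The eight-ray fan obtained before inserting $s,s',t,t'$ is simplicial and projective, with exactly two pairs of opposite rays. The function $\psi_E$ is linear on its cones and satisfies (L). Since $\Sigma$ refines it, it has no nonlinear degenerate function either.

### 4.4 Higher dimensions

We use Ewald's canonical extension [E], also called the simplicial wedge. Suppose that $\Sigma$ is smooth and projective and has no nonlinear degenerate function. Suppose also that $E$ is non-principal, satisfies (L), and has $\psi_E(v_0)=0$ for some ray generator $v_0$. We construct data with the same properties in one more dimension.

In $N\oplus\mathbb Z$ put $v'=(v_0,-1)$ and $v''=(0,1)$, so that $v'+v''=v_0$. The cones $\sigma+\mathbb R_{\ge0}v''$ and $\sigma+\mathbb R_{\ge0}v'$, for maximal $\sigma\in\Sigma$, tile the two half-spaces. When $v_0\in\sigma$, merge these two cones. Their union is the simplicial cone obtained from $\sigma$ by replacing the generator $v_0$ with $v',v''$. All resulting cones are unimodular.

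A $\Sigma$-linear function $\psi$ with $\psi(v_0)=0$ extends to
$$\tilde\psi(\xi,\lambda)=\psi\big(\xi+\min(\lambda,0)\,v_0\big).$$
This vanishes at $v'$ and $v''$. Its pieces on the two cones belonging to $\sigma$ are $(u_\sigma,0)$ and $(u_\sigma,u_\sigma(v_0))$, which coincide when $v_0\in\sigma$.

If $\psi$ is strictly convex, then $u_\sigma(v_0)<0$ for $v_0\notin\sigma$. So each piece of $\tilde\psi$ is strictly smaller than $\tilde\psi$ at every generator outside its cone. The new cones are therefore the domains of linearity of a convex function, and they form a smooth projective fan $\tilde\Sigma$.

The function $\tilde\psi_E$ is nonlinear, and it satisfies (L) with the vectors $(w_\rho,0)$.

Finally, let $\Phi$ be a $\tilde\Sigma$-linear function whose pieces agree on $(w,\lambda)\ne0$. Its restriction $\varphi$ to $N_{\mathbb R}$ is $\Sigma$-linear. If $\lambda=0$, then $\varphi$ is degenerate. If $\lambda\ne0$, the two pieces of $\Phi$ belonging to $\sigma$ agree on $N_{\mathbb R}$ and on $(w,\lambda)$, so they are equal. Their value at $v_0$ is $\Phi(v')+\Phi(v'')$, independently of $\sigma$. So $\varphi$ is again degenerate.

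Hence $\varphi$ is linear. After subtracting a linear form from $\Phi$, we have $\varphi=0$ and $\Phi(v'')=0$. Then $\Phi(v')=\varphi(v_0)-\Phi(v'')=0$, so $\Phi=0$. Induction and Theorem A finish the proof. ∎

## 5. A product formula

The use of constructible sheaves here is inspired by the coherent–constructible correspondence [FLTZ], though we do not need that theorem.

**Lemma 5.1.** *Let $K$ be a bounded conic $\mathbb R$-constructible complex of sheaves on a finite-dimensional real vector space $V$. Suppose that $H^*_{\{\ell\ge0\}}(V,K)=0$ for every nonzero $\ell\in V^*$. Then $K$ is isomorphic in the derived category to the constant complex with fibre $H^*(V,K)$.*

*Proof.* Let $K'$ be the Verdier dual of $K$. For closed $Z\subset V$ we have $R\Gamma_c(Z,K')^*\cong R\Gamma_Z(V,K)$. The Fourier–Sato transform of $K'$ has stalk $R\Gamma_c(\{\ell\le0\},K')$ at $\ell$, so it is supported at the origin.

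This transform is an equivalence between the derived categories of conic sheaves on $V$ and $V^*$ [KS, Theorem 3.7.9]. It takes the constant sheaf to a shifted skyscraper at the origin. Hence $K'$ is constant, and so is $K$. ∎

Let $E$ be Cartier, with pieces $u_\sigma$. The hyperplanes $\{a:e_\rho+\langle a,v_\rho\rangle=0\}$ divide $M_{\mathbb R}$ into finitely many relatively open rational polyhedra, called *cells*. The set
$$S(E)=\{a\in M_{\mathbb R}:\mathcal H^*(E+a)\ne0\}$$
is a union of cells. A cell of $S(E)$ is *maximal* if it is not in the closure of another cell of $S(E)$. For a cell $C$, let $V_C$ be the span of the rays with coefficient zero in $E+a$, where $a\in C$. Then $\dim C=d-\dim V_C$.

**Proposition 5.2.**

1. *For every maximal cone $\sigma$, the point $-u_\sigma$ lies in the closure of a maximal cell of $S(E)$.*
2. *Let $C$ be a maximal cell, $a\in C$ and $V=V_C$. Then $V$ is a union of cones of $\Sigma$, and $\psi_E+a$ vanishes on $V$. For every divisor $D$ and all $n\gg0$ there is an isomorphism of graded vector spaces*
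$$\mathcal H^*(D+n(E+a))\cong\mathcal H^*(E+a)\otimes\mathcal H^*(D|_V),$$
*where the last factor is computed on $X_V$.*

*Proof.* For the moment let $a\in M_{\mathbb R}$ be arbitrary, and put $g=\psi_E+a$. Let $\Sigma_+$ be the subfan of cones on which $g\ge0$, and $\Sigma_0$ the subfan of cones on which $g=0$. Let $V$ be the span of $|\Sigma_0|$. For $\sigma\in\Sigma_+$, the set $\sigma_0=\sigma\cap\{g=0\}$ is a face of $\sigma$.

Orient the cones, and define a complex of sheaves on $V$ by
$$K^i=\bigoplus_{\sigma\in\Sigma_+,\ \dim\sigma=d-i}k_{\sigma_0}.$$
Here $k_{\sigma_0}$ is the constant sheaf on the closed cone $\sigma_0$. The differential consists of the restriction maps $k_{\sigma_0}\to k_{\tau_0}$, for facets $\tau$ of $\sigma$, multiplied by the incidence signs. This complex is conic, constructible, and supported on $|\Sigma_0|$.

Let $Z\subset V$ be $V$ itself, a closed linear half-space, or the support of a subfan of $\Sigma_0$. Then $\sigma_0\setminus Z$ is convex. So
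$$H^*_Z(V,k_{\sigma_0})=H^*(\sigma_0,\sigma_0\setminus Z)$$
is $k$ in degree zero if $\sigma_0\subset Z$, and vanishes otherwise. Therefore $R\Gamma_Z(V,K)$ is the cellular Borel–Moore chain complex, graded by codimension, of
$$Z^+=\bigcup\{\sigma\in\Sigma_+:\sigma_0\subset Z\}.$$
Poincaré duality on $N_{\mathbb R}$ gives
$$H^i_Z(V,K)\cong H^i_{Z^+}(N_{\mathbb R}).\tag{2}$$

For $\ell\in M_{\mathbb R}$ and small $\varepsilon>0$ we have $(V\cap\{\ell\ge0\})^+=Z(E+a+\varepsilon\ell)$. Hence
$$H^*_{V\cap\{\ell\ge0\}}(V,K)\cong\mathcal H^*(E+a+\varepsilon\ell).\tag{3}$$
In particular, $H^*(V,K)\cong\mathcal H^*(E+a)$.

*Part 1.* Take $a=-u_\sigma$. The stalk of $K$ at an interior point of $\sigma$ is $k$, so $K\ne0$. If $a$ were outside the closure of $S(E)$, then (3) would vanish for every $\ell$, including $\ell=0$. Lemma 5.1 would give $K=0$. Thus $a\in\overline{S(E)}$, which is the union of the closures of the maximal cells.

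*Part 2.* Take $a\in C$, so that $V=V_C$. If $\ell|_V\ne0$, then $a+\varepsilon\ell$ lies in a different cell whose closure contains $C$. By maximality, (3) vanishes. By Lemma 5.1, $K$ is constant with nonzero fibre $\mathcal H^*(E+a)$. Since $K$ is supported on $|\Sigma_0|$, we get $|\Sigma_0|=V$.

Finally, put $Z=Z(D|_V)\subset V$. For $n\gg0$ we have $Z^+=Z(D+n(E+a))$. Since $K$ is constant, (2) gives the product formula. ∎

**Corollary 5.3.** *Let $E$ be Cartier and non-principal, $C$ a maximal cell of $S(E)$, $a\in C$ and $V=V_C$. Then $V\ne N_{\mathbb R}$. If $\mathcal H^i(E+a)\ne0$ and $H^j(X_V,\mathcal O(D|_V))\ne0$, then $h^{i+j}(D+nE)$ is unbounded as $n\to+\infty$.*

*Proof.* The function $\psi_E$ is linear on $V$, so $V\neq N_{\mathbb R}$ and $\dim C>0$. The map $M\to(N\cap V)^*$ is surjective, so by (F1) there is $m\in M$ with $\mathcal H^j((D+m)|_V)\ne0$.

Choose any number $R$ of distinct rational points $a_1,\dots,a_R\in C$. For large and sufficiently divisible $n$, the weights $m+na_1,\dots,m+na_R$ are distinct and integral. By Proposition 5.2, each contributes to $H^{i+j}(X,\mathcal O(D+nE))$. ∎

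The case $V=0$ is included. There $X_V$ is a point, and $D|_V$ is never immaculate.

## 6. Proofs of Theorem C and Corollary D

We need two reductions.

**Semilinearity.** The group $\mathcal H^i(D+m)$ depends only on the signs of finitely many integral linear forms in $(D,m)$. By (F1), $h^i(D)>r$ holds exactly when there are at most $r+1$ distinct weights whose contributions add up to more than $r$. This condition is therefore definable in Presburger arithmetic. The same is true of immaculacy on each of the finitely many fibres.

By the theorem of Ginsburg and Spanier [GS], a Presburger-definable subset of $\mathbb Z^{\Sigma(1)}$ is a finite union of sets $D+\Gamma$, with $\Gamma$ a finitely generated monoid.

**Making a divisor Cartier.** Let $E=\sum e_\rho D_\rho$ be any divisor. On each cone $\sigma$ define
$$\psi(\xi)=\min\Big\{\sum_{\rho\subset\sigma}\lambda_\rho e_\rho:\ \lambda_\rho\ge0,\ \sum_{\rho\subset\sigma}\lambda_\rho v_\rho=\xi\Big\}.$$
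These convex functions agree on common faces and satisfy $\psi(v_\rho)=e_\rho$. Their domains of linearity define a small modification $\pi:X'\to X$ on which $E$ is $\mathbb Q$-Cartier and $\pi$-ample.

Replace $E$ by a positive multiple that is Cartier on $X'$. There are no new rays, so $\pi_*\mathcal O_{X'}(D+nE)=\mathcal O_X(D+nE)$. Relative Serre vanishing gives
$$h^i(X,D+nE)=h^i(X',D+nE)\qquad(n\gg0).\tag{4}$$

*Proof of Theorem C, part 1.* Consider the set of divisors with $h\le r$ that are immaculate on no fibre. It is a finite union of sets $D+\Gamma$.

Suppose some $E\in\Gamma$ has non-torsion class. Pass to a multiple and to $X'$ as above. By Proposition 5.2(1), $S(E)$ has a maximal cell $C$. Either $V_C=0$ or $X'_{V_C}$ is a fibre. In both cases $D|_{V_C}$ is not immaculate. Corollary 5.3 and (4) show that $h(D+nE)$ is unbounded, a contradiction.

So each $\Gamma$ maps into the finite torsion subgroup of $\operatorname{Cl}(X)$. The set under consideration therefore has finite image in $\operatorname{Cl}(X)$. Include this image in $A$.

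*Part 2.* The set of divisors with $h^0>0$ and $\sum_{i>0}h^i\le r$ is also a finite union of sets $D+\Gamma$. Include the classes of these finitely many $D$ in $A$. It remains to show that every $E\in\Gamma$ lies in $\mathcal N$.

This is clear for torsion classes. Otherwise pass to a multiple and to $X'$. Let $C$ be any maximal cell of $S(E)$, and let $a\in C$. Since $D$ has a nonzero section, so does $D|_{V_C}$. Corollary 5.3 with $j=0$, together with (4), gives $\mathcal H^i(E+a)=0$ for all $i>0$. Therefore $\mathcal H^0(E+a)\ne0$, which means that $E+a$ is effective.

Thus every maximal cell lies in the closed polytope $P_E=\{a:E+a\ge0\}$. By Proposition 5.2(1), $-u_\sigma\in P_E$ for every maximal cone $\sigma$ of $X'$. This says that $E$ is globally generated on $X'$, hence nef. ∎

*Proof of Corollary D.* For simplicial $X$, a fibre of a fibre of $X$ is a fibre of $X$. Part 1 follows from Theorem C by induction on dimension.

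For part 2, semilinearity gives a divisor $D$ and a non-principal Cartier divisor $E$ such that $D+nE$ is immaculate for all $n\ge0$. By Corollary 5.3, $0\ne V_C\ne N_{\mathbb R}$ for every maximal cell $C$ of $S(E)$. So $X$ has a fibre.

Suppose $w\ne0$ lies in every $V_C$. Proposition 5.2(2) gives $\langle a,w\rangle=-\psi_E(w)$ on every maximal cell. Proposition 5.2(1) then gives $u_\sigma(w)=\psi_E(w)$ for all $\sigma$. Hence $\psi_E$ is degenerate. ∎

For simplicial fans, these two proofs do not use that the $v_\rho$ are primitive. Formula (F1) also computes line bundle cohomology on smooth proper toric Deligne–Mumford stacks (see [BD, §2]). Theorem C and Corollary D therefore hold in the setting of [BW] and [BD] as well.

## 7. Proof of Theorem E

**The fan.** With indices modulo $4$, put
$$w_1=(1,0,1),\quad w_2=(0,1,1),\quad w_3=(-1,0,1),\quad w_4=(0,-1,1),\quad z=(0,0,1).$$
Let $\ell_i$ be the linear form vanishing on $w_i,w_{i+1}$ with $\ell_i(z)=1$. Since $\ell_1+\ell_3=\ell_2+\ell_4$, the signs of the $\ell_i$ never strictly alternate. So $\mathbb R^3$ is tiled by $\Delta=\operatorname{cone}(w_1,\dots,w_4)$, by $-\Delta$, and by the four wedges
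$$\{\ell_{i-1}\ge0\ge\ell_i\}=\mathbb Rw_i+\operatorname{cone}(w_{i+1},-w_{i-1}).$$

Subdivide $\pm\Delta$ at $\pm z$. Subdivide the $i$-th wedge by joining $t_i=w_{i+1}-w_{i-1}$ to the cycle $(w_i,w_{i+1},-w_i,-w_{i-1})$. This gives a complete simplicial fan $\Sigma_1$.

For integers $\mu,\nu$, let $G_{\mu,\nu}$ be the divisor whose function has the values
$$\psi(\pm w_i)=\pm(-1)^i\mu,\qquad\psi(\pm z)=\pm\nu,\qquad\psi(t_i)=0.$$

**Its cohomology.** Suppose that $g=\psi+a$ vanishes on no ray. Up to reindexing, $\mathcal H^*(G_{\mu,\nu}+a)$ is the reduced homology of the full subcomplex $T$ of $\Sigma_1$ on the rays where $g>0$.

The vertices $w_i$ and $-w_i$ have opposite signs, as do $z$ and $-z$. So the positive part of the link of $t_i$ is a nonempty path. Deleting the $t_i$ therefore does not change the homotopy type of $T$.

What remains lies in the two caps with apexes $\pm z$ and the four edges $\{w_{j+1},-w_j\}$. Put $J=\{j:g(w_j)>0\}$. The edge $\{w_{j+1},-w_j\}$ belongs to $T$ exactly when $j+1\in J$ and $j\notin J$. There are three cases.

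* If $J$ is a proper nonempty cyclic interval, the positive part of each cap is contractible, and exactly one edge joins them. So $T$ is contractible.
* If $J$ consists of two opposite indices, one cap contributes a path and the other two points. Each point is attached to the path by one edge. So $T$ is contractible.
* If all $g(w_j)$ have the same sign, then $T$ is contractible when $g(z)$ also has that sign. Otherwise $T$ is homotopy equivalent to the disjoint union of a circle and a point.

Cohomology occurs only in this very last situation. In it, the two numbers
$$g(w_1)+g(w_3)-2g(z)=-2(\mu+\nu),\qquad g(w_2)+g(w_4)-2g(z)=2(\mu-\nu)$$
are nonzero and have the same sign. This forces $|\nu|>|\mu|$. By (F2), every positive Cartier multiple of $G_{\mu,\nu}$ is thin when $|\nu|\le|\mu|$.

**The half-line.** Choose a smooth projective subdivision $\pi:X\to X_{\Sigma_1}$. Choose $c>0$ such that $cG_{1,0}$ and $cG_{0,1}$ are Cartier. On $X$ put
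$$D=\Theta+c\,\pi^*G_{0,-2},\qquad E=c\,\pi^*G_{1,1},$$
so that $D+nE=\Theta+c\,\pi^*G_{n,n-2}$.

For $n\ge1$ we have $|n-2|\le n$. So $c\,\pi^*G_{n,n-2}$ is thin, and $D+nE$ is immaculate by the observation following the proof of Theorem A.

For $n\le0$ take $a=(0,0,1-n)$. Then $g(w_j)\in\{1,1-2n\}$ is positive for all $j$, while $g(z)=-1$. These signs persist after adding $\varepsilon b$ for small rational $\varepsilon>0$, and then no ray has value zero. So $\mathcal H^*(G_{n,n-2}+a+\varepsilon b)\ne0$. By (F3) and (1), $\mathcal H^*(D+nE+ca)\ne0$. Thus $D+nE$ is not immaculate.

If the immaculate locus were a finite union of cosets, one coset would contain two of the classes $D+nE$. It would then contain such a class with $n\le0$, which is impossible. ∎
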